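\documentclass[reqno,a4paper]{amsart}

\usepackage{amssymb,enumerate,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\con}{\operatorname{con}}
\newcommand{\occ}{\operatorname{occ}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bM}{\mathbf{M}}
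\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\lend}{{\triangleright}}
\newcommand{\rend}{{\triangleleft}}
\newcommand{\op}{{\langle}}
\newcommand{\cl}{{\rangle}}

\begin{document}
\title[Embeddings and irredundant axiomatisability]{Embedding finite monoids in finite monoids with infinite irredundant identity bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finite monoid whose variety omits the six-element Brandt monoid embeds in a finite monoid with an infinite irredundant identity basis. Within the class of finite aperiodic monoids, this condition is necessary as well as sufficient.
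\end{abstract}
\maketitle

\section{Introduction}

A set of identities is \emph{irredundant} if none of its members follows from the others. An algebra with no finite identity basis may or may not have an irredundant one, and both possibilities occur among finite semigroups. Jackson~\cite{J05} found finite semigroups with infinite irredundant bases, and Lee~\cite{L16} did the same for involution semigroups. An infinite family of finite semigroups with no irredundant basis is given in~\cite{L15}.

This article concerns monoids in the signature $\{\,\cdot\,,1\}$. Irredundancy is harder to arrange here, since an identity implies everything obtained from it by deleting letters. Jackson~\cite{J15} proved that a finite monoid with an infinite irredundant basis nevertheless exists. His example is built from $37$ carefully chosen words, and he suggested that the property is a very fragile one. We know of no later example, and so it is natural to ask how widespread the property is.

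\begin{problem}\label{problem}
Which finite monoids embed in a finite monoid with an infinite irredundant identity basis?
\end{problem}

Our answer involves the Brandt monoid $\bB_2^1$, formed by the zero matrix, the identity matrix and the four matrix units of size $2\times2$. Write $\cV(\bM)$ for the variety generated by a monoid $\bM$. We prove the following for finite $\bM$.
\begin{itemize}
\item If $\bB_2^1\notin\cV(\bM)$, then $\bM$ embeds in a finite monoid with an infinite irredundant basis, and this monoid is aperiodic whenever $\bM$ is (Theorem~\ref{thm:embed}).
\item If $\bB_2^1\in\cV(\bM)$ and $\bM$ is aperiodic, then $\bM$ has no irredundant basis (Theorem~\ref{thm:none}).
\end{itemize}
Together these solve Problem~\ref{problem} within the class of aperiodic monoids. We do not settle whether a monoid with $\bB_2^1$ in its variety can embed in a \emph{non-aperiodic} finite monoid with an irredundant basis.

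Jackson's existence theorem is the case of Theorem~\ref{thm:embed} in which $\bM$ is trivial, although his example is nilpotent and ours are not. The theorem covers all finite groups and all finite completely regular, $\mathcal R$-trivial or $\mathcal L$-trivial monoids. It also covers some monoids that embed in no finitely based finite monoid, such as the $42$-element monoid of Gusev, Sapir and Volkov~\cite{GSV}. It even yields an inherently nonfinitely based finite monoid with an irredundant basis (Corollary~\ref{cor:infb}). The closest predecessor of Theorem~\ref{thm:none} is the result of Jackson and Zhang~\cite{JZ} that the variety of $\bB_2^1$ is not finitely based within that of the six-element monoid $\bA_2^1$.

Several ingredients come from earlier work. Chains of overlapping letters are used to obtain independent identities in~\cite{J15} and in Jackson and Lee~\cite{JL}, where they are traced to Lee and to Lee and Zhang. Unlike~\cite{J15}, we never determine a full basis explicitly. Instead we attach the unknown identities one at a time to an independent family, a device familiar from Reznikoff's theorem in first-order logic~\cite{Rez}. The nested words of Section~\ref{sec:none} are variants of the Zimin words used by Sapir~\cite{Sa,Sb}, and the induction in that section is in the spirit of the Krohn--Rhodes decomposition.

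\section{Preliminaries}

Words over a countably infinite alphabet $\sA$ are written in boldface, and substitutions act on the right and may erase letters. As in~\cite{J15}, $\con(\bw)$ is the set of letters of $\bw$, the number of occurrences of $x$ in $\bw$ is $\occ(x,\bw)$, and $\bw[\sR]$ is the result of deleting all letters outside $\sR$. A letter with exactly $k$ occurrences is \emph{$k$-occurring}. The variety defined by $\Sigma$ is $[\![\Sigma]\!]$. Two words are \emph{$\bM$-equivalent} if they form an identity of $\bM$. A finite monoid is \emph{aperiodic} if its subgroups are trivial. Standard facts on Green's relations and minimal ideals can be found in~\cite{Alm,CP}.

If $\bw[\sR]=x_1\cdots x_k$, then $\bw=\bs_0x_1\bs_1\cdots x_k\bs_k$ for unique, possibly empty, words $\bs_i$. We call these the \emph{$\sR$-segments} of $\bw$. The $j$th \emph{gap} of a letter is the factor strictly between its $j$th and $(j+1)$st occurrences. Two numbers \emph{agree up to $k$} if they are equal or are both at least $k$.

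\begin{lem}\label{lem:glue}
Let $\{\sigma_n\mid n\geq1\}\cup\Gamma$ be a basis for a monoid $\bN$. Suppose that for each $n$ some monoid fails $\sigma_n$ but satisfies $\Gamma$ and all $\sigma_m$ with $m\neq n$. Then $\bN$ has an infinite irredundant basis.
\end{lem}
\begin{proof}
List $\Gamma$ as $\bp_n\approx\bq_n$ for $n\geq1$, using trivial identities if necessary. Write $\sigma_n$ as $\bu_n\approx\bv_n$, and rename letters so that it shares none with $\bp_n\approx\bq_n$. By deleting letters we see that $\bu_n\bp_n\approx\bv_n\bq_n$ is equivalent to the conjunction of these two identities. So the products form a basis, and the $n$th of the given monoids fails only its $n$th member.
\end{proof}

\subsection{Rees quotients of free products}

For a word $\bw$, let $\bM(\bw)$ be the Rees quotient of $\sA^*$ by the ideal of words that are not factors of $\bw$.

Let $\bS$ be a finite monoid and $P$ a finite set, whose elements we call \emph{markers}. Each element of the monoid free product $\bS*P^*$ has a unique form $s_0p_1s_1\cdots p_ks_k$ with markers $p_i$ and \emph{coefficients} $s_i\in\bS$. A \emph{truncation} of $\bS*P^*$ is its Rees quotient by an ideal that is disjoint from $\bS$ and contains all elements with sufficiently many occurrences of markers. A truncation is finite and contains $\bS$ as a submonoid. Its regular $\cJ$-classes are $\{0\}$ and those of $\bS$, because the number of markers is additive in nonzero products.

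\subsection{The Brandt monoid}

We need one consequence of omitting $\bB_2^1$ and one consequence of containing it.

\begin{lem}\label{lem:DS}
Let $\bM$ be a finite monoid with $\bB_2^1\notin\cV(\bM)$ in which all $L$th powers are idempotent. If $\con(\bv)\subseteq\con(\bu)$, then $\bM\models(\bu^L\bv)^L\bu^L\approx\bu^L$.
\end{lem}
\begin{proof}
The semigroup $\bB_2=\bB_2^1\setminus\{1\}$ does not divide $\bM\times\bM$. It is known that $\bM$ is then a semilattice of Archimedean semigroups. In particular, if a word takes an idempotent value $e$ under some assignment, then $e$ lies $\cJ$-below the value of every word with the same content; see \cite[Theorem~3]{She} or \cite[\S3]{GSV}. Let $e$ and $s$ be the values of $\bu^L$ and $\bv$. Then $ese\mathrel{\cJ}e$, so $ese$ lies in the maximal subgroup at $e$, and $(es)^Le=(ese)^L=e$.
\end{proof}

Let $G$ be a directed graph whose edges are distinct letters, with parallel edges allowed. A word \emph{follows $G$ from $s$ to $t$} if its restriction to these letters is a walk from $s$ to $t$.

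\begin{lem}\label{lem:walk}
If $\bB_2^1\models\bu\approx\bv$ and $\bu$ follows $G$ from $s$ to $t$, then so does $\bv$.
\end{lem}
\begin{proof}
The two words have the same content, so we may assume that both contain edges of $G$. Fix a vertex $z$, and give it index $1$ and all other vertices index $2$. Send an edge from a vertex of index $i$ to one of index $j$ to the matrix unit $E_{ij}$, and send all other letters to $1$. Then $\bu$ takes a nonzero value, which is also the value of $\bv$. So an edge in $\bv$ ends at $z$ exactly when the next edge begins there. Also, the first edge begins at $z$ exactly when $z=s$, and the last edge ends at $z$ exactly when $z=t$. Now let $z$ vary.
\end{proof}

\section{Finite extensions with an infinite irredundant identity basis}\label{sec:embed}

Throughout this section $\bM$ is a finite monoid with $\bB_2^1\notin\cV(\bM)$. Fix $L\geq2$ such that all $L$th powers in $\bM$ are idempotent, and put $K:=L(L+1)+2\geq8$. There are three steps.
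\begin{itemize}
\item[(A)] We define identities $\bw_n\approx\bw_n'$ and a finite extension $\bN$ of $\bM$ that satisfies them.
\item[(B)] We describe the identities of $\bN$ that fail in some $\bM(\bw_n)$.
\item[(C)] We derive all identities of $\bN$ from the $\bw_n\approx\bw_n'$ together with those that hold in every $\bM(\bw_n)$. Then Lemma~\ref{lem:glue} applies.
\end{itemize}

\subsection{Step A}
For $n\geq1$ put
\[
\br_i:=\big((y_ic)^Lt\big)^L(y_ic)^L,\qquad
\bv_n:=c\,y_0c\,\br_0\prod_{i=1}^n\big(y_ic\,y_{i-1}c\,\br_i\big)\,y_nc.
\]
Let $\bw_n$ and $\bw_n'$ be obtained from $\bv_n$ by $t\mapsto1$ and $t\mapsto c$ respectively, and let $\sigma_n$ be the identity $\bw_n\approx\bw_n'$. Thus $\bw_n$ is the word
\[
y_0^{K-1}\cdot y_1y_0\cdot y_1^{K-2}\cdot y_2y_1\cdots y_ny_{n-1}\cdot y_n^{K-1}
\]
with one $c$ at each end and one between any two consecutive letters. Each $y_i$ is $K$-occurring, and $c$ occurs more than $K$ times.

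Call a letter \emph{rare} in a word if it occurs at least once and at most $K$ times. The \emph{soft gaps} of a $K$-occurring letter are its gaps numbered $L+1,2L+1,\dots,L^2+1$. Other letters have no soft gaps. So $\bw_n'$ arises from $\bw_n$ by doubling the $c$ in every soft gap. Note that gap $2$ is not soft.

Let $\bC:=\{1,r,r^2\}$ with $r^3=r^2$. The \emph{outline} of an element of $\bC*\{p,q\}^*$ is the symbol $\infty$ if $p$ or $q$ occurs in it more than $K$ times. Otherwise it is the result of replacing by $1$ each coefficient that lies in a soft gap of $p$ or of $q$. Let $\bQ$ be the quotient of $\bC*\{p,q\}^*$ that identifies $u$ and $v$ when $aub$ and $avb$ have the same outline for all $a,b$. As a quotient of a truncation, $\bQ$ is finite and $\cJ$-trivial.

\begin{lem}\label{lem:Q}
Suppose that $\bQ\models\bu\approx\bu'$.
\begin{enumerate}[\rm(i)]
\item For each letter $x$, the numbers $\occ(x,\bu)$ and $\occ(x,\bu')$ agree up to $K+1$. The two words have the same restriction to their rare letters.
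\item Let $\sR$ be a set of rare letters and $d\notin\sR$. The numbers of occurrences of $d$ in corresponding $\sR$-segments of $\bu$ and $\bu'$ agree up to $2$, unless these segments lie in a soft gap of a member of $\sR$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), send one or two letters to distinct markers and the rest to $1$. For (ii), send the at most two letters bounding the segment to distinct markers, $d$ to $r$, and the rest to $1$.
\end{proof}

Put $\bS:=\bM\times\bQ$.

\begin{lem}\label{lem:S}
If $\con(t\theta)\subseteq\con((y_ic)\theta)$ for all $i\leq n$, then $\bS\models\bv_n\theta\approx\bw_n\theta$. In particular, $\bS\models\sigma_n$.
\end{lem}
\begin{proof}
For $\bM$, apply Lemma~\ref{lem:DS} to each $\br_i$. For $\bQ$, we may assume that $\theta$ maps into $\{p,q,r\}^*$, and we compare the outlines of $\ba(\bv_n\theta)\bb$ and $\ba(\bw_n\theta)\bb$. A marker in $t\theta$ occurs in both $(y_0c)\theta$ and $(y_1c)\theta$, which makes both outlines $\infty$. So we may assume that $t\theta$ is a positive power of $r$ and that neither outline is $\infty$. Then $c\theta$ has no marker. If $y_i\theta$ has a marker, then that marker is $K$-occurring, and the copies of $t\theta$ in $\br_i\theta$ lie in its soft gaps. If not, then $(y_ic)\theta$ is a positive power of $r$, and these copies are inserted into a coefficient that is already $r^2$. In neither case do they affect the outline.
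\end{proof}

Let $\bT$ be the truncation of $\bS*\{q_1,q_2\}^*$ by the ideal of elements with at least five occurrences of markers. Since $K\geq5$, we have:
\begin{itemize}
\item[($*$)] an identity of $\bS$ in which every letter occurs at least $K$ times on each side holds in $\bT\times\bC$.
\end{itemize}
Let $P:=\{p_1,p_2,p_3\}$, and put
\[
\bF:=\bT*P^*,\qquad \widehat\bF:=(\bT\times\bC)*P^*.
\]
From now on, ``marker'' means a member of $P$. Let $I$ be the ideal of $\bF$ generated by
\begin{itemize}
\item the elements in which some marker occurs more than $K$ times, and
\item those values in $\bF$ of the words $\bw_m$ and $\bw_m'$ ($m\geq1$) that contain a marker.
\end{itemize}
Define $\bN$ to be the Rees quotient of $\widehat\bF$ by the preimage of $I$ under the projection $\widehat\bF\to\bF$.

The monoid $\bN$ is a truncation, so it is finite and contains copies of $\bT$, $\bS$, $\bQ$ and $\bM$. Each of its regular $\cJ$-classes is trivial or is a copy of one of $\bM$. It satisfies every $\sigma_n$: an assignment that involves $0$ or a marker makes both sides $0$, and all other assignments are covered by Lemma~\ref{lem:S} and ($*$).

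\subsection{Step B}
An \emph{instance} is a word with a given factorisation $\ba(\bw\theta)\bb$, where $\bw\in\{\bw_m,\bw_m'\}$ for some $m$. Its \emph{core} is the factor $\bw\theta$. Two letters $x,y$ \emph{alternate} in a word if its restriction to them is $(xy)^K$ or $(yx)^K$. A $K$-occurring letter $y$ \emph{doubles} a letter $d$ if $d$ occurs exactly once in gap $2$ of $y$ and exactly twice in gap $L+1$.

The following properties of an instance are immediate from the form of $\bv_m$. In each of them, $y$ is a rare letter of the instance that occurs in the core.
\begin{enumerate}[({I}1)]
\item The letter $y$ occurs once in one of the words $y_j\theta$, called its \emph{carrier}, and in none of the others, nor in $\ba$, $\bb$ or $c\theta$. So $y$ is $K$-occurring, and every letter occurring between two occurrences of $y$ occurs in the core.
\item Let $d\neq y$ occur $\alpha$ times in $c\theta$ and $\beta$ times in the carrier of $y$. Then $d$ occurs $\alpha+\beta$ times in each of the gaps $2,\dots,K-2$ of $y$, except that it occurs $2\alpha+\beta$ times in each soft gap when $\bw=\bw_m'$. So $y$ doubles $d$ only if $\bw=\bw_m'$, $\alpha=1$ and $\beta=0$.
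\item Two such letters have the same carrier if and only if they alternate.
\end{enumerate}

Let $\bu\approx\bu'$ be an identity of $\bN$. A $K$-occurring letter $y$ is \emph{mobile} in this identity if, for some letter $d$, the numbers of occurrences of $d$ in some pair of corresponding gaps of $y$ do not agree up to $2$. The next two lemmas show that near a mobile letter both sides look like instances.

\begin{lem}\label{lem:zero}
Let $y$ be mobile in an identity $\bu\approx\bu'$ of $\bN$. If $\psi$ is an assignment in $\bF$ and $y\psi$ contains a marker, then $\bu\psi,\bu'\psi\in I$.
\end{lem}
\begin{proof}
Suppose that $\bu\psi\notin I$, and let $d$ witness the mobility of $y$. Embed $\bF$ in $\widehat\bF$ by $s\mapsto(s,1)$. Let $\chi$ agree with $\psi$, except that $d\chi=d\psi\cdot(1,r)$. Then $\bu\chi$ is nonzero in $\bN$, so $\bu\chi=\bu'\chi$ in $\widehat\bF$. A marker $p$ of $y\psi$ occurs at most $K$ times in $\bu\psi$. So it occurs once in $y\psi$ and in the image of no other letter of $\bu$. Projecting the equality $\bu\chi=\bu'\chi$ onto $\bC*\{p\}^*$ now contradicts the choice of $d$. The case of $\bu'$ is symmetric.
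\end{proof}

\begin{lem}\label{lem:model}
Let $y$ be mobile in an identity $\bu\approx\bu'$ of $\bN$. Let $\sR$ be a set of at most three rare letters with $y\in\sR$, let $\sS$ be a set of one or two further letters, and let $\phi\colon\con(\bu)\to\bS$. Then there are an instance $\bz$ and an extension of $\phi$ to $\sA$ such that:
\begin{enumerate}[\rm(a)]
\item $\bz[\sR]=\bu[\sR]$, and some member of $\sR$ occurs in the core of $\bz$;
\item if $\bs$ and $\bs'$ are corresponding $\sR$-segments of $\bu$ and $\bz$, then either both contain at least five occurrences of members of $\sS$, or $\bs[\sS]=\bs'[\sS]$ and corresponding $\sS$-segments of $\bs$ and $\bs'$ have equal values under $\phi$.
\end{enumerate}
\end{lem}
\begin{proof}
Add new letters, if necessary, so that $|\sR|=3$ and $|\sS|=2$. Extend $\phi$ so that it maps $\sA\setminus(\sR\cup\sS)$ onto $\bS$. Let $\psi$ map $\sR$ onto $P$ and $\sS$ onto $\{q_1,q_2\}$, and agree with $\phi$ elsewhere. Then $\psi\colon\sA^*\to\bF$ is surjective. By Lemma~\ref{lem:zero} we have $\bu\psi\in I$, although no marker occurs in $\bu\psi$ more than $K$ times. So $\bu\psi=\bz\psi$ for some instance $\bz$ whose core contains a member of $\sR$. Comparing normal forms gives (a) and (b). If a letter was added to $\sS$, finish by replacing it in $\bz$ with the original member of $\sS$.
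\end{proof}

We call $\bz$ a \emph{model} of $\bu$ for $(\sR,\sS,\phi)$, and omit $\phi$ when it plays no role. By symmetry, $\bu'$ has models too. When $\sS=\{d\}$, the numbers of occurrences of $d$ in corresponding $\sR$-segments of a word and its model agree up to $5$.

\begin{lem}\label{lem:twin}
Let $y$ be mobile in an identity $\bu\approx\bu'$ of $\bN$, let $x$ alternate with $y$, and let $d\notin\{x,y\}$. In $\bu$, the numbers of occurrences of $d$ in gap $L+1$ of $x$ and in gap $L+1$ of $y$ agree up to $2$. If $y$ doubles $d$ in $\bu$, then for no $j$ does $d$ occur between the $j$th occurrences of $x$ and $y$ in $\bu$.
\end{lem}
\begin{proof}
Take a model of $\bu$ for $(\{x,y\},\{d\})$. By (I1) and (I3), both $x$ and $y$ occur in its core and they have the same carrier. Both assertions now follow from (I2).
\end{proof}

\begin{lem}\label{lem:structure}
Let $\bu\approx\bu'$ hold in $\bN$ and fail in $\bM(\bw_n)$. After interchanging the two sides if necessary, there are letters $z_0,\dots,z_n,d$ such that the restrictions of $\bu$ and $\bu'$ to these letters are $\bw_n$ and $\bw_n'$, with $z_i$ in place of $y_i$ and $d$ in place of $c$.
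\end{lem}
\begin{proof}
The two sides have the same content. So we may assume that, for some substitution $\pi$, the word $\bu\pi$ is a factor of $\bw_n$ and $\bu'\pi\neq\bu\pi$. Let $\sP$ be the set of letters of $\bu$ whose image contains some $y_i$. These letters are rare, and all other letters of $\bu$ have image $1$ or $c$.

If $y\in\sP$ is $K$-occurring, then $y\pi$ contains exactly one of the $y_i$, since no two of them alternate in $\bw_n$. The $j$th occurrence of $y$ then gives rise to the $j$th occurrence of $y_i$, and we say that $y$ \emph{supplies} $y_i$. The gaps $2,\dots,K-2$ of such a letter are $\sP$-segments.

By Lemma~\ref{lem:Q}(i) we have $\bu[\sP]=\bu'[\sP]$. So there is a letter $d$ with $d\pi=c$ that occurs a different number of times in some pair of corresponding $\sP$-segments. Each $\sP$-segment of $\bu$ contains at most one $d$, as $cc$ is not a factor of $\bw_n$. Call a $K$-occurring letter $y\in\sP$ \emph{active} if the number of occurrences of $d$ in some soft gap of $y$ differs between $\bu$ and $\bu'$. By Lemma~\ref{lem:Q}(ii) there is an active letter. Every active letter is mobile.

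Let $y$ be active, and take models of both sides for $(\{y\},\{d\})$. By (I2), the gaps $2,\dots,K-2$ of $y$ in $\bu$ all contain the same number $\nu\leq1$ of occurrences of $d$. By Lemma~\ref{lem:Q}(ii), gap $2$ of $y$ in $\bu'$ also contains $\nu$ of them, whereas some soft gap does not. So (I2) shows that $\nu=1$ and that every soft gap of $y$ in $\bu'$ contains $d$ exactly twice.

Now suppose that $y$ supplies $y_i$, and let $j=i\pm1$ with $0\leq j\leq n$. In $\bw_n$, some occurrence of $y_j$ lies between two occurrences of $y_i$. It comes from a letter $x\in\sP\setminus\{y\}$ that occurs between two occurrences of $y$. Take a model of $\bu'$ for $(\{x,y\},\{d\})$. If $y$ occurs in its core, then so does $x$. If $x$ occurs in the core, then $x$ is $K$-occurring and supplies $y_j$. In that case $y$ occurs between two occurrences of $x$, and hence in the core. Thus both letters occur in the core, and their carriers are different. As $y$ doubles $d$, the core has the form $\bw_m'\theta$ with $d\in\con(c\theta)$. Consequently, in the model and hence in $\bu'$, every soft gap of $x$ contains $d$ at least twice, and every $\{x,y\}$-segment contains $d$. In particular, $x$ is active.

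It follows that each $y_i$ is supplied by an active letter $z_i$, so $\sP=\{z_0,\dots,z_n\}$. Every $\sP$-segment of $\bu'$ is a $\{z_i,z_{i+1}\}$-segment for some $i$, and so contains $d$. By Lemma~\ref{lem:Q}(ii), the $\sP$-segments other than the soft gaps contain exactly one $d$ on each side. We have already seen that the soft gaps contain one $d$ in $\bu$ and two in $\bu'$.
\end{proof}

\subsection{Step C}
Let $\Gamma$ be the set of identities that hold in $\bN$ and in every $\bM(\bw_m)$. For a word $\bu$, let $\delta(\bu)$ be the number of pairs $(y,d)$ such that $y$ doubles $d$ in $\bu$.

\begin{lem}\label{lem:reduce}
Let $\bu\approx\bu'$ and $z_0,\dots,z_n,d$ be as in the conclusion of Lemma~\ref{lem:structure}. Then there is an instance $\bu''=\ba(\bw_n'\theta)\bb$ such that $\bu'\approx\bu''$ belongs to $\Gamma$ and $\delta(\ba(\bw_n\theta)\bb)<\delta(\bu')$.
\end{lem}
\begin{proof}
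Put $\sP:=\{z_0,\dots,z_n\}$; all of these letters are mobile. Let $\sE$ be the set of letters $g$ for which $\bu'[\sP\cup\{g\}]$ is $\bw_n'$ with $z_i$ in place of $y_i$ and $g$ in place of $c$. Then $d\in\sE$, and each member of $\sE$ occurs exactly once before the first $z_0$. Let $e$ and $f$ be the first and the last member to occur there; possibly $e=f$. Write $\bu'=\ba\bk\bb$, where $\bk$ runs from the first $e$ to the last $f$.

\begin{claim}\label{claim:blocks}
The word $\bk$ is obtained from $\bv_n$ by replacing
\begin{itemize}
\item each occurrence of $c$ by a \emph{separator}, which runs from an $e$ to the next $f$ \textup(and is just $e$ if $e=f$\textup),
\item each occurrence of $y_i$ by an \emph{$i$-block}, which contains one $z_i$, and
\item each occurrence of $t$ by a \emph{filler} followed by a separator,
\end{itemize}
where blocks and fillers contain neither $e$ nor $f$. All separators are $\bS$-equivalent, as are all fillers and, for each $i$, all $i$-blocks. Every letter of a filler occurs in every block.
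\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:blocks}]
Fix $\phi\colon\con(\bu')\to\bS$ and an index $i$. Let $\sR$ consist of the $z_j$ with $|j-i|\leq1$, and take a model $\bz$ of $\bu'$ for $(\sR,\{e,f\},\phi)$. By (I1) and (I3), all members of $\sR$ occur in its core, with different carriers.

In $\bu'$, the $\sR$-segments adjacent to an occurrence of $z_i$ are $\sP$-segments, and so are the gaps $2,\dots,K-2$ of all members of $\sR$. Each contains at most four occurrences of members of $\{e,f\}$, so the second alternative of Lemma~\ref{lem:model}(b) applies to it. In particular, each member of $\sR$ doubles both $e$ and $f$ in $\bz$. By (I2), the core has the form $\bw_m'\eta$, the letters $e$ and $f$ occur once each in $c\eta$, and neither occurs in the carrier of a member of $\sR$.

Write $c\eta=\bp\bd_0\bq$, where $\bd_0$ is the shortest factor containing $e$ and $f$, and let $\bx$ be the carrier of $z_i$. Every occurrence of $z_i$ in $\bz$ lies in a factor
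\[
\bd_0\cdot\bq\bx\bp\cdot\bd_0,
\]
and every soft gap of a member of $\sR$ contains a factor $\bd_0\cdot\bq\bp\cdot\bd_0$. So $e$ and $f$ appear in the same order in all the $\sP$-segments of $\bu'$ adjacent to $z_i$, with the pattern repeated in the soft gaps. Some segment is adjacent to both $z_i$ and $z_{i+1}$ when $i<n$. Induction on $i$ therefore shows that this order is always that of the first segment, which gives the stated factorisation.

By Lemma~\ref{lem:model}(b), the separators in segments adjacent to $z_i$ have value $\bd_0\phi$, the $i$-blocks have value $(\bq\bx\bp)\phi$, and the fillers in soft gaps of members of $\sR$ have value $(\bq\bp)\phi$. Letting $i$ and $\phi$ vary proves the equivalences.

Finally, let $g$ be a letter of $\bu'$ missing from an $i$-block. Let $\phi$ send $g$ to $(1,s)$ with $1\neq s\in\bQ$, and send the other letters of $\bu'$ to $1$. Then $(\bq\bx\bp)\phi=1$. In the $\cJ$-trivial monoid $\bQ$, a product is $1$ only if all its factors are. So $(\bq\bp)\phi$ has $\bQ$-coordinate $1$, and $g$ occurs in no filler.
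\end{proof}

Let $\bd$ be the first separator, so that $\sE\subseteq\con(\bd)$. Choose a filler $\bh$ and an $i$-block $\bx_i$ for each $i$. Define $\theta$ by $c\mapsto\bd$, $y_i\mapsto\bx_i$ and $t\mapsto\bh\bd$, and put $\bu'':=\ba(\bw_n'\theta)\bb$. By Claim~\ref{claim:blocks} and Lemma~\ref{lem:S},
\begin{equation}\label{eq:core}
\bS\models\bk\approx\bv_n\theta\approx\bw_n\theta\approx\bw_n'\theta.
\end{equation}
By Lemma~\ref{lem:Q}(i), these four words have the same content, and each of their letters occurs at least $K$ times in each of them. Hence:
\begin{itemize}
\item[($\dagger$)] if $x\notin\con(\bk)$, then the numbers of occurrences of any letter in corresponding gaps of $x$ in $\bu'$, $\bu''$ and $\ba(\bw_n\theta)\bb$ agree up to $K$.
\end{itemize}
So a letter outside $\con(\bk)$ doubles the same letters in $\bu'$ as in $\ba(\bw_n\theta)\bb$. By (I2), no letter of $\bk$ doubles anything in $\ba(\bw_n\theta)\bb$, whereas $z_0$ doubles $d$ in $\bu'$. This proves the inequality for $\delta$. Two further claims complete the proof.

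\begin{claim}\label{claim:N}
$\bN\models\bu'\approx\bu''$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:N}]
Consider an assignment in $\widehat\bF$, with projection $\psi$ to $\bF$. If no letter of $\bk$ receives a marker, the two sides have equal values by \eqref{eq:core} and ($*$). So suppose that $x\psi$ contains a marker, where $x\in\con(\bk)$. Then $\bu''\psi\in I$ by the definition of $I$, and we must show that $\bu'\psi\in I$. This is clear if $x$ is not rare.

If $x$ is rare, then by (I1) and (I3) it is some $z_i$ or alternates with some $z_i$ in $\bu''$. In the second case it also alternates with $z_i$ in $\bu'$ and $\bu$, by Lemma~\ref{lem:Q}(i). Lemma~\ref{lem:twin} then shows that gap $L+1$ of $x$ contains $d$ once in $\bu$ and at least twice in $\bu'$. In both cases $x$ is mobile in $\bu\approx\bu'$, and Lemma~\ref{lem:zero} gives $\bu'\psi\in I$.
\end{proof}

\begin{claim}\label{claim:witness}
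$\bM(\bw_m)\models\bu'\approx\bu''$ for every $m$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:witness}]
Suppose not. By Claim~\ref{claim:N} and Lemma~\ref{lem:structure}, there are letters $x_0,\dots,x_m,g$ to which one side restricts as a copy of $\bw_m$ and the other as a copy of $\bw_m'$. By ($\dagger$), each $x_j$ occurs in $\bk$, so its carrier in $\bu''$ is some $\bx_i$. It therefore occurs once in every $i$-block and nowhere else in $\bu'$.

In $\bu'$, gap $L+1$ of $x_j$ consists of the end of an $i$-block, a separator, a filler, a separator and the beginning of an $i$-block. In $\bu''$ it consists of the end of $\bx_i$, the word $\bd\bd$ and the beginning of $\bx_i$. Let $g$ occur $k'$ times in the first of these gaps and $k''$ times in the second. Lemma~\ref{lem:Q}, applied to each of the pieces, shows that $k'$ and $k''+\occ(g,\bh)$ agree up to $2$. As $\{k',k''\}=\{1,2\}$, we get $k''=1$ and $g\in\con(\bh)\setminus\con(\bd)$.

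Thus $\bu''$ is the side that restricts to $\bw_m$, and $g$ occurs in every $\bx_i$ by Claim~\ref{claim:blocks}. The restriction has no factor $gg$, so every $\bx_i$ contains some $x_j$. It contains only one, since no two of the $x_j$ alternate. Hence $m=n$ and $x_i\in\con(\bx_i)$ for each $i$. Now $x_i$ is mobile in $\bu'\approx\bu''$, doubles $g$ in $\bu'$, and either equals $z_i$ or alternates with it. By Lemma~\ref{lem:twin}, no $g$ lies between $x_i$ and $z_i$ within an $i$-block. So the restriction of $\bu'$ to $z_0,\dots,z_n,g$ is also a copy of $\bw_n'$. This gives $g\in\sE\subseteq\con(\bd)$, a contradiction.
\end{proof}

By Claims~\ref{claim:N} and~\ref{claim:witness}, the identity $\bu'\approx\bu''$ belongs to $\Gamma$.
\end{proof}

\begin{thm}\label{thm:embed}
Every finite monoid $\bM$ with $\bB_2^1\notin\cV(\bM)$ is a submonoid of a finite monoid $\bN$ with an infinite irredundant identity basis. Moreover, $\bN$ can be chosen so that each of its regular $\cJ$-classes is trivial or isomorphic to one of $\bM$. In particular, $\bN$ is aperiodic if $\bM$ is.
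\end{thm}
\begin{proof}
Take $\bN$ as in Step A. We show by induction on $\delta(\bu)+\delta(\bu')$ that every identity $\bu\approx\bu'$ of $\bN$ follows from $\Gamma$ and the $\sigma_n$. If the identity is not in $\Gamma$, then Lemmas~\ref{lem:structure} and~\ref{lem:reduce} apply, possibly with the sides interchanged. One member of $\Gamma$ and one application of some $\sigma_n$ transform $\bu'$ into a word with smaller $\delta$, and the induction hypothesis finishes the derivation.

The monoid $\bM(\bw_n)$ satisfies $\Gamma$ and fails $\sigma_n$. Suppose that it fails $\sigma_m$. By Lemma~\ref{lem:structure}, one side of $\sigma_m$ restricts to a copy of $\bw_n$. The role of $c$ must be played by $c$ itself, the only letter that is not rare. Since $cc$ is not a factor of $\bw_n$, the side in question is $\bw_m$ and no letter has been deleted. So $m=n$, and Lemma~\ref{lem:glue} applies.
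\end{proof}

A finite monoid is \emph{inherently nonfinitely based} if it lies in no finitely based locally finite variety. This property passes to finite extensions, and it is the same in the monoid and semigroup signatures \cite[\S4]{JL}. Sapir~\cite{Sb} showed that there are inherently nonfinitely based finite monoids whose varieties omit $\bB_2^1$; see also~\cite{J02}. Applying Theorem~\ref{thm:embed} to one of these gives the following.

\begin{cor}\label{cor:infb}
There is an inherently nonfinitely based finite monoid with an irredundant identity basis.
\end{cor}

\section{Aperiodic monoids with no irredundant identity basis}\label{sec:none}

In this section $\bM$ is a finite aperiodic monoid with $\bB_2^1\in\cV(\bM)$. Suppose that
\begin{equation}\label{eq:relative}
\cV(\bM)=\cW\cap[\![\Sigma]\!],
\end{equation}
where $\Sigma$ is finite and the variety $\cW$ satisfies $x^L\approx x^{L+1}$ for some $L\geq2$. We show that $\cW=\cV(\bM)$, again in three steps.
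\begin{itemize}
\item[(A)] If a finite member of $\cW$ fails an identity of $\bM$, then it fails one that remains true in $\bM$ when the factors of a prescribed length are treated as letters.
\item[(B)] We use this to show that every finite member of $\cW$ lies in $\cV(\bM)$.
\item[(C)] We deduce that $\cW$ is locally finite.
\end{itemize}

\subsection{Step A}
Fix a finite monoid $\bA\in\cW$. A \emph{bad triple} $(\bu,\bv,\pi)$ consists of an identity $\bu\approx\bv$ of $\bM$ and an assignment $\pi$ in $\bA$ with $\bu\pi\neq\bv\pi$, where
\[
\bu=\lend\bu_1\rend,\qquad\bv=\lend\bv_1\rend
\]
for two distinct \emph{end letters} $\lend,\rend$ that do not occur in $\bu_1\bv_1$. The letters of $\bu_1\bv_1$ are \emph{inner}. If $\bA\notin\cV(\bM)$, then a bad triple exists, since we may attach new end letters with value $1$.

Let $\beta_k(\bw)$ be the sequence of successive overlapping factors of length $k$ of $\bw$, regarded as a word whose letters are these factors.

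\begin{lem}\label{lem:two}
If $(\bu,\bv,\pi)$ is bad, then there is a bad triple $(\bu',\bv',\pi)$ with the same end letters such that $\bM\models\beta_2(\bu')\approx\beta_2(\bv')$, and every factor of length $2$ of $\bu'$ or $\bv'$ is a factor of $\bu$ or $\bv$.
\end{lem}
\begin{proof}
Put $\sX:=\con(\bu\bv)$, and let $E$ be the set of factors of length $2$ of $\bu$ or $\bv$. Put $m:=|\bM|$ and $h:=m+1$. Choose $\ell\geq1$ with $\ell>|\bp|+|\bq|+2$ for all $\bp\approx\bq$ in $\Sigma$. We use the following new letters:
\begin{itemize}
\item \emph{labels} $a_{i,j}$ of \emph{level} $i$, for $1\leq i\leq h$ and $0\leq j\leq m$;
\item letters $s^{xy}_\tau$ and $\bar s^{xy}_\tau$, for $xy\in E$ and $1\leq\tau\leq\ell$;
\item \emph{brackets} $\op^\rho_{i,x}$ and $\cl^\rho_{i,x}$ of \emph{level} $i$, for $1\leq i\leq h+1$, $x\in\sX$ and permutations $\rho$ of $\{0,\dots,m\}$.
\end{itemize}
If $\rho$ is the identity we omit it and call the bracket \emph{plain}. At level $h+1$ we use only plain brackets.

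A \emph{true $\tau$-tag} of \emph{type} $xy$ is a word $s^{xy}_\tau\,\ba\,\bar s^{xy}_\tau$, where $\ba$ lists every label once and the labels of each level $i$ come in the order $a_{i,0},\dots,a_{i,m}$. For $xy\in E$ we define sets of words $\sL_0(xy),\dots,\sL_h(xy)$. The set $\sL_0(xy)$ consists of the products, over $\tau=1,\dots,\ell$ in this order, of one true $\tau$-tag of type $xy$. For $1\leq i\leq h$, a \emph{decoy} of level $i$ is a word
\[
\op^\rho_{i,x}\;\bp^\rho\;\cl^\rho_{i,y}\qquad(\rho\neq\mathrm{id},\ xy\in E,\ \bp\in\sL_{i-1}(xy)),
\]
where $\bp^\rho$ results from $\bp$ by replacing each level $i$ label $a_{i,j}$ with $a_{i,j\rho}$. The set $\sL_i(xy)$ consists of the words
\[
\bff\;\op_{i,x}\;\bp\;\cl_{i,y}\;\bff',
\]
where $\bp\in\sL_{i-1}(xy)$ and $\bff,\bff'$ are arbitrary, possibly empty, products of decoys of level $i$. Finally, a word is \emph{legal} if it has the form
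\[
\prod_{k=1}^{r}\op_{h+1,x_{k-1}}\;\bp_k\;\cl_{h+1,x_k}
\]
with $x_0=\lend$, $x_r=\rend$, $x_{k-1}x_k\in E$ and $\bp_k\in\sL_h(x_{k-1}x_k)$. Its \emph{trace} is $x_0x_1\cdots x_r$.

\begin{claim}\label{claim:legal}
Every word that is $\bM$-equivalent to a legal word is legal.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:legal}]
By Lemma~\ref{lem:walk}, it suffices to describe the legal words as those that follow certain graphs. The first graph below is to be followed from $\lend$ to $\rend$, and each of the others from $o$ to $o$. Indices that are not fixed range over all their values.
\begin{enumerate}[(G1)]
\item The edge $\op_{h+1,x}$ goes from $x$ to $*$, and $\cl_{h+1,y}$ goes from $*$ to $y$.
\item There is one graph for each $1\leq i\leq h$. Opening brackets of level $i+1$ go from $o$ to $*$, and closing ones go back. The edge $\op^\rho_{i,x}$ goes from $*$ to a vertex $\rho$, and $\cl^\rho_{i,y}$ goes back.
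\item There is one graph for each $0\leq i\leq h$. The edge $\op^\rho_{i+1,x}$ goes from $o$ to $x^-$, and $\cl^\rho_{i+1,y}$ goes from $y^+$ to $o$. If $i\geq1$, the plain bracket $\op_{i,x}$ goes from $x^-$ to $*$, and $\cl_{i,y}$ goes from $*$ to $y^+$. If $i=0$, there is instead for each $xy\in E$ a path $s_1^{xy}\bar s_1^{xy}\cdots s_\ell^{xy}\bar s_\ell^{xy}$ from $x^-$ to $y^+$, with its own interior vertices.
\item There is one graph for each label $a$. The edges $s_\tau^{xy}$ go from $o$ to $*$, the edge $a$ goes from $*$ to $*'$, and the edges $\bar s_\tau^{xy}$ go from $*'$ to $o$.
\item There is one graph for each $1\leq i\leq h$ and each pair $j<j'$. The edge $a_{i,j}$ goes from $o$ to $*$, and $a_{i,j'}$ goes back. Whenever $j'$ precedes $j$ in the list $0\rho,\dots,m\rho$, the edges $\op^\rho_{i,x}$ go from $o$ to $*$ and the edges $\cl^\rho_{i,y}$ go back.
\end{enumerate}
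Legal words follow all these graphs. Conversely, (G1) and (G2) force the brackets to be nested by level, with matching permutations and with the required subscripts at level $h+1$. By (G3), a pair of brackets of level $i+1\geq2$ encloses exactly one plain pair of level $i$, and this has the same $x$ and $y$. The case $i=0$ of (G3) shows that a pair of level $1$ has $xy\in E$, and it determines the letters $s_\tau^{xy},\bar s_\tau^{xy}$ inside that pair. By (G4), every label occurs once between each $s_\tau^{xy}$ and the next $\bar s_\tau^{xy}$, and nowhere else. By (G5), the labels of level $i$ occur there in the order prescribed by the enclosing brackets of level $i$. So the word is legal.
\end{proof}

We now choose particular words $\bp^i_{xy}\in\sL_i(xy)$. Take $\bp^0_{xy}$ arbitrarily. Given the words $\bp^{i-1}_{xy}$, let $\bff_i$ be the product, in some order, of the decoys $\op^\rho_{i,x}(\bp^{i-1}_{xy})^\rho\,\cl^\rho_{i,y}$ over all $\rho\neq\mathrm{id}$ and all $xy\in E$. Put
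\[
\bp^i_{xy}:=\bff_i\;\op_{i,x}\;\bp^{i-1}_{xy}\;\cl_{i,y}\;\bff_i.
\]
Let $\widehat\bu$ and $\widehat\bv$ be the legal words with traces $\bu$ and $\bv$ that are built from the $\bp^h_{xy}$.

\begin{claim}\label{claim:lift}
$\bM\models\widehat\bu\approx\widehat\bv$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:lift}]
Let $\phi$ be an assignment in $\bM$. At each level, two of the $m+1$ labels have the same value, and transposing them does not change the value of any word. Hence
\[
\bff_i\phi\ \geq_\cJ\ \bp^i_{xy}\phi\ \geq_\cJ\ \bff_{i+1}\phi
\qquad(1\leq i<h,\ xy\in E).
\]
Since $h>m$, there is an $i<h$ with $\bff_i\phi\mathrel{\cJ}\bff_{i+1}\phi$. The word $\bp^i_{xy}$ begins and ends with $\bff_i$, so its value is $\mathcal H$-related to $\bff_i\phi$. By aperiodicity, $\bp^i_{xy}\phi=\bff_i\phi$ for all $xy\in E$.

The part of $\op_{h+1,x}\,\bp^h_{xy}\,\cl_{h+1,y}$ to the left of its central factor $\bp^i_{xy}$ depends only on $x$, and the part to the right depends only on $y$. So the value of this word has the form $\lambda_x\mu_y$. Thus $\widehat\bu\phi$ and $\widehat\bv\phi$ are the values of $\bu$ and $\bv$ under the assignment that sends $\lend$ to $\lambda_\lend$, $\rend$ to $\mu_\rend$ and each inner letter $x$ to $\mu_x\lambda_x$. These values are equal.
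\end{proof}

By \eqref{eq:relative}, there is a derivation of $\widehat\bu\approx\widehat\bv$ from $\Sigma$ and the identities of $\cW$. All words in it are legal, by Claim~\ref{claim:legal}. The trace of a legal word is obtained by sending $\op_{h+1,x}$ to $x$, erasing all other letters and appending $\rend$. So a step that uses an identity of $\cW$ preserves the value of the trace under $\pi$. Some step must change this value. Its two sides therefore have the form $\ba(\bp\theta)\bb$ and $\ba(\bq\theta)\bb$ with $\bp\approx\bq$ in $\Sigma$. Their traces $\bu',\bv'$ give a bad triple, and all their factors of length $2$ lie in $E$.

These two factorisations cut the two legal words in at most $|\bp|+|\bq|+2$ places altogether. Distinct occurrences of true tags do not overlap, so there is a $\tau$ for which no true $\tau$-tag is cut. For any word $\bz$, let $\bz^{(\tau)}\in E^*$ list the types of its true $\tau$-tags in order. Decoys contain no true tags, so for a legal word $\bz$ with trace $\bw$ we have $\bz^{(\tau)}=\beta_2(\bw)$. With $x\theta':=(x\theta)^{(\tau)}$, this gives
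\[
\beta_2(\bu')=\ba^{(\tau)}(\bp\theta')\bb^{(\tau)},\qquad
\beta_2(\bv')=\ba^{(\tau)}(\bq\theta')\bb^{(\tau)}.
\]
These words are $\bM$-equivalent, because $\bM\models\Sigma$.
\end{proof}

\begin{lem}\label{lem:k}
If $(\bu,\bv,\pi)$ is bad and $k\geq1$, then there is a bad triple $(\bu',\bv',\pi)$, with the same end letters and no new letters, such that $|\bu'|,|\bv'|>k$ and $\bM\models\beta_k(\bu')\approx\beta_k(\bv')$.
\end{lem}
\begin{proof}
The case $k=1$ is trivial. Suppose that $\bu',\bv'$ have been found for $k$. The words $\beta_k(\bu')$ and $\beta_k(\bv')$ have the same content. So they have the same first letter, namely the unique factor containing $\lend$, and likewise the same last letter. Give the last factor its own value under $\pi$, and give each other factor the value of its first letter. This makes $\beta_k(\bu')$ and $\beta_k(\bv')$ into a bad triple, to which we apply Lemma~\ref{lem:two}.

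Consecutive letters of the resulting words overlap correctly, so these words have the form $\beta_k(\bu'')$ and $\beta_k(\bv'')$. Then $(\bu'',\bv'',\pi)$ is bad, $|\bu''|,|\bv''|\geq k+1$ and $\bM\models\beta_{k+1}(\bu'')\approx\beta_{k+1}(\bv'')$. If $\bu''$ or $\bv''$ had length $k+1$, it would be a factor of the other, and the end letters would force $\bu''=\bv''$. So both are longer than $k+1$.
\end{proof}

\subsection{Step B}

\begin{lem}\label{lem:finite}
Every finite monoid $\bA\in\cW$ belongs to $\cV(\bM)$.
\end{lem}
\begin{proof}
Suppose not. For a bad triple $(\bu,\bv,\pi)$, let $S$ be the set of values of its inner letters. Choose the triple so as to minimise
\[
\sum_{s\in S}(|\bA|+1)^{|\bA s\bA|}.
\]
By Lemma~\ref{lem:k}, we may assume that $|\bu|,|\bv|>k$ and $\bM\models\beta_k(\bu)\approx\beta_k(\bv)$, where $k:=2L+1$. Let $s$ be $\cJ$-maximal in $S$, and let $J$ be its $\cJ$-class. It suffices to find a bad triple whose inner values all lie in $S\setminus\{s\}$ or strictly below $J$, for this decreases the sum. We first cut $\bu$ and $\bv$ into pieces.

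{\bf Case 1:} \emph{$J$ is not regular.} Join each maximal run of inner letters of value $s$ to the letter that follows it. All remaining letters form pieces by themselves. A piece that contains no end letter has value $s^jt$ with $j\geq0$ and $t\in S\setminus\{s\}$. If $st\in J$, then $t\in J$ by maximality, and $J$ would be regular. So $s^jt$ lies strictly below $J$ when $j\geq1$. Note also that $s^j$ depends only on $\min(j,L)$.

{\bf Case 2:} \emph{$J$ contains an idempotent $e$.} For each $t\in J$, fix a factorisation $t=t't''$ with $t'\in\bA e$ and $t''\in e\bA$. Cut each inner letter of value $t\in J$ into two halves, with values $t'$ and $t''$. Also cut between any two adjacent letters that have not been halved. A piece that contains no end letter is of one of three kinds.
\begin{itemize}
\item A single whole letter has its value in $S\setminus J$.
\item A whole letter together with one or two halves has its value strictly below $J$, by maximality.
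\item A pair of halves has its value in $e\bA e$. By aperiodicity, this value is $e$ or lies strictly below $J$.
\end{itemize}
Discard the pairs of halves with value $e$. This does not change the product, since the preceding half has its value in $\bA e$.

In either case, replace the first and last pieces by new end letters, and replace every other piece by a letter naming its value. Attach each piece to the position at which it ends. Whether a piece is attached to a given position, and its value if so, are determined by the letters within distance $L$ of that position. Hence the two new words are the images of $\beta_k(\bu)$ and $\beta_k(\bv)$ under a single substitution: the first and last factors of length $k$ account for the first and last $L+1$ positions, and every other factor accounts for its middle position. For the same reason, the two first pieces have equal values, and so do the two last pieces. The new words are thus $\bM$-equivalent and take the values $\bu\pi\neq\bv\pi$. They form the required bad triple.
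\end{proof}

\subsection{Step C}

We use Brown's lemma~\cite{Bro}: if a semigroup maps homomorphically onto a locally finite semigroup, and the preimage of each idempotent is locally finite, then it is itself locally finite.

\begin{lem}\label{lem:equal}
$\cW=\cV(\bM)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:finite}, it suffices to show that $\cW$ is locally finite. Suppose that $\bB\in\cW$ is finitely generated and infinite. Congruences of finite index on $\bB$ are finitely generated. So Zorn's lemma allows us to assume that all proper quotients of $\bB$ are finite. They then lie in the locally finite variety $\cV(\bM)$, so their orders are bounded. Hence the ideals of $\bB$ with more than one element have complements of bounded size, and there is a least such ideal $I$.

The ideal $I$ is minimal or $0$-minimal, so it is a simple, $0$-simple or null semigroup. A periodic simple or $0$-simple semigroup is completely simple or completely $0$-simple~\cite{CP}. The subgroups of $I$ are trivial, so the Rees theorem shows that $I$ is locally finite in these cases, as it plainly is when null. Brown's lemma, applied to $\bB\to\bB/I$, now shows that $\bB$ is finite. This is a contradiction.
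\end{proof}

\begin{thm}\label{thm:none}
Let $\bM$ be a finite aperiodic monoid with $\bB_2^1\in\cV(\bM)$. Then $\cV(\bM)$ is not finitely based within any strictly larger variety that satisfies an identity $x^L\approx x^{L+1}$. Moreover, $\bM$ has no irredundant identity basis.
\end{thm}
\begin{proof}
The first assertion is Lemma~\ref{lem:equal}. Let $\Delta$ be a basis for $\bM$, and choose $n$ with $\bM\models x^n\approx x^{n+1}$. The first assertion, applied to $[\![x^{n+1}\approx x^{n+2}]\!]$, shows that $\Delta$ is infinite. Some finite subset of $\Delta$ implies $x^n\approx x^{n+1}$. If $\sigma\in\Delta$ lies outside that subset, then the first assertion gives $[\![\Delta\setminus\{\sigma\}]\!]=\cV(\bM)$. So $\sigma$ is redundant.
\end{proof}

Theorems~\ref{thm:embed} and~\ref{thm:none} combine to give the solution of Problem~\ref{problem} in the aperiodic case.

\begin{cor}
A finite aperiodic monoid $\bM$ embeds in a finite aperiodic monoid with an infinite irredundant identity basis if and only if $\bB_2^1\notin\cV(\bM)$.
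\end{cor}

\end{document}
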